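\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mst}{\mathcal{M}^*_{st}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
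\numberwithin{equation}{section}
\begin{document}
\title[Isomonodromy and the Darboux equations]
{Simply-laced isomonodromy systems\\ and the Darboux equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boalch attached an isomonodromy system to any supernova graph and showed that it has $\SL_2(\IC)$ and Kac--Moody Weyl group symmetries. A short proof of this theorem will be given. In suitable variables the system consists of the matrix Darboux equations together with invariance under the translations of a plane. Integrability then takes a few lines, the Lax pair is obtained by adding a node to the graph, and the symmetries can be read off from the Hamiltonians. No genericity or nonresonance is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of Boalch's paper \cite{Boa}. That theorem concerns the isomonodromic deformations of connections $d-\cA$ on the Riemann sphere, where
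\begin{equation}\label{eq:A}
\cA=\Bigl(Az+B+T+\sum_m\frac{R_m}{z-t_m}\Bigr)dz
\end{equation}
and the matrices $A,T$ are diagonal. With only the simple poles present one obtains Schlesinger's equations. Allowing $T$ as well gives the equations of Jimbo--Miwa--M\^ori--Sato \cite{JMMS}, in which the eigenvalues of $T$ form a second set of times, exchanged with the $t_m$ by Harnad's duality \cite{Har}. Boalch showed that the general case is governed by a graph, that the duality extends to an action of $\SL_2(\IC)$, and that the Weyl group of the graph gives further symmetries.

We will derive all of this from one observation. The unknowns can be completed to a block matrix $(Y_{ij})$ that satisfies the Darboux equations
\begin{equation}\label{eq:darboux}
\frac{\partial Y_{ij}}{\partial t_k}=-Y_{ik}Y_{kj}\qquad(i,j,k\text{ distinct}),
\end{equation}
and the two derivatives of $Y_{ij}$ missing from \eqref{eq:darboux} are then fixed by two linear equations.

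\subsection{Remarks on earlier work}

1) In \cite{Boa} integrability comes from the Adler--Kostant--Symes theorem and the $\SL_2(\IC)$ invariance of a spectral curve. The Lax pair comes from a computation of the formal normal form of \eqref{eq:A} at infinity, with an extra argument for resonant residues. The reflections come from identifying three moduli spaces with one another and moving a given node to infinity. None of these steps is needed below, and no result of \cite{Boa} is used. Beyond calculus and linear algebra we use only the standard facts on quotients of quiver representations stated in \S\ref{ssn:moduli}.

2) Parts of the theorem have since been extended in other directions. Rembado \cite{Rem1} wrote the Hamiltonians as traces of cycles in the graph, as in \eqref{eq:Hcycles} below, and constructed a flat quantisation, whose symmetries are studied in \cite{Rem2}. Yamakawa \cite{Yam2} quantised the system using Manin matrices and the quantum spectral curve. For poles of higher order, he proved under nonresonance hypotheses that Harnad duality and middle convolution preserve isomonodromy \cite{Yam1}; see Hiroe \cite{Hir} for the corresponding Weyl groups.

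3) The equations \eqref{eq:darboux} go back to Darboux \cite{Dar}, and their matrix version to Zakharov--Manakov \cite{ZM}. Some of their symmetry reductions are well known to be isomonodromy equations. Dubrovin's description of semisimple Frobenius manifolds \cite{Dub} is one example. Closest to the present approach is the case of three indices and scalar unknowns. There Martina--Winternitz \cite{MW} found reductions to Painlev\'e III--VI, and Joshi--Kitaev--Treharne \cite{JKT} extended these reductions to the Lax pair. What we add is the reduction that gives every simply-laced system, and the resulting proof.

4) Two further ideas are borrowed. Reading a Lax pair off from one extra direction of a compatible system is a familiar device for lattice equations \cite{BS,Nij}. The map in \S\ref{ssn:refl} is the reflection functor of Crawley-Boevey--Holland \cite{CBH}, written as a scalar shift in the manner of \cite{Boa}.

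\subsection{Statement of the main result}

Let $I$ be a finite set divided into parts. For $i,j\in I$ write $i\sim j$ if they lie in different parts, and $i\parallel j$ if they are distinct and lie in the same part. Joining $i$ to $j$ whenever $i\sim j$ gives a complete multipartite graph, the \emph{core}. Attaching one \emph{leg} (a path of length $\ge0$) to each node of the core gives a \emph{supernova graph}, with nodes $\wh I\supset I$.

Fix integers $\bd=(d_i)_{i\in\wh I}$ with $d_i\ge0$, complex numbers $\bla=(\la_i)_{i\in\wh I}$ with $\sum\la_id_i=0$, and a collection $\ba$ of distinct points of $\IP^1=\IC\cup\{\infty\}$, one for each part. Let $a_i$ denote the point attached to the part containing $i$, and put
\begin{gather*}
I_\infty=\{i\in I: a_i=\infty\},\qquad I'=I\setminus I_\infty,\\
\IB=\{t\in\IC^I: t_i\ne t_j\text{ whenever }i\parallel j\}.
\end{gather*}
Thus $\IB$ is a product of configuration spaces, one for each part. These data determine a smooth symplectic variety $\Mst(\bla,\bd,\ba)$ of irreducible representations of the graph. Its definition is recalled in \S\ref{ssn:moduli}. It is taken to be empty if an entry of $\bd$ is negative.

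For $n\in\wh I$, the simple reflection $s_n$ replaces $d_n$ by $\sum_i d_i-d_n$, where $i$ runs over the neighbours of $n$. The dual reflection $r_n$ replaces $\la_n$ by $-\la_n$, and $\la_i$ by $\la_i+\la_n$ for each neighbour $i$. All other entries are unchanged.

\begin{thm}[{Boalch \cite[Theorem 1.1]{Boa}}]\label{thm:main}\leavevmode
\begin{itemize}
\item The bundle $\Mst(\bla,\bd,\ba)\times\IB\to\IB$ has an integrable Hamiltonian connection, which controls the isomonodromic deformations of systems \eqref{eq:A} of rank $\sum_{i\in I'}d_i$.
\item For each $n\in\wh I$ with $\la_n\ne0$, this isomonodromy system is isomorphic to the one on $\Mst(r_n(\bla),s_n(\bd),\ba)\times\IB$.
\item For each $g\in\SL_2(\IC)$, acting on $\IP^1$ by M\"obius transformations, it is isomorphic to the one on $\Mst(\bla,\bd,g(\ba))\times\IB$.
\end{itemize}
\end{thm}

As in \cite[\S6]{Boa}, isomonodromy means that the extension \eqref{eq:Omega} of $\cA$ in the time directions is flat. An isomorphism is the product of an algebraic symplectic isomorphism of the fibres and an automorphism of $\IB$, taking one connection to the other. The reflections fix the times, and $g$ rescales the times of each part by a constant, again as in \cite{Boa}. The three assertions are Propositions \ref{prop:control}, \ref{prop:refl} and \ref{prop:sl2}. Appendix \ref{apx} checks that our symplectic form, Hamiltonians and Lax pair are exactly Boalch's.

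\subsection{Prototype: the three-wave equations}

Take the triangle, with $a_1,a_2,a_3$ finite. There are six unknowns $Y_{ij}$, one for each oriented edge, and \eqref{eq:darboux} is the three-wave system. The isomonodromy system is obtained by imposing in addition
\begin{equation}\label{eq:proto}
\sum_k\frac{\partial Y_{ij}}{\partial t_k}=0,\qquad
\sum_ka_k\frac{\partial Y_{ij}}{\partial t_k}=(t_j-t_i)Y_{ij}.
\end{equation}
Since $a_i\ne a_j$, these equations can be solved for $\partial Y_{ij}/\partial t_i$ and $\partial Y_{ij}/\partial t_j$. To check compatibility it is better not to solve them. For each $Y_{ij}$ one uses the three derivations that appear in \eqref{eq:darboux} and \eqref{eq:proto}, and these are quickly seen to commute on $Y_{ij}$.

\subsection{The general case}

For a general core there is no edge between nodes $i\parallel j$, so no unknown $Y_{ij}$ is given. But if $a_i=a_j$, then one combination of the equations \eqref{eq:proto} involves neither $\partial/\partial t_i$ nor $\partial/\partial t_j$. By \eqref{eq:darboux} it becomes an algebraic formula for $Y_{ij}$, which we take as a definition. The key calculation, Lemma \ref{lem:key}, shows that these new blocks obey the same equations as the old ones. The argument for the triangle then applies unchanged. We will write \eqref{eq:proto} without choosing coordinates, so that $\infty$ needs no special treatment and the $\SL_2(\IC)$ symmetry is built in.

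\section{The nonlinear equations}\label{sn:eqns}

Until Section \ref{sn:red} only the core is involved, and all indices range over $I$.

\subsection{Lines in the plane}

Equip $\IC^2$ with the form $\br{(x,y)}{(x',y')}=xy'-yx'$, and let a nonzero vector $(x,y)$ represent the point $x/y\in\IP^1$. A \emph{framing} of $\ba$ is a choice of vectors $v_i,e_i\in\IC^2$, depending only on the part containing $i$, such that $v_i$ represents $a_i$ and $\br{v_i}{e_i}=1$. Given a framing, put
\[
c_{ij}=\br{v_i}{v_j}=-c_{ji},\qquad p_i=t_ie_i.
\]
Then $c_{ij}\ne0$ exactly when $i\sim j$. One may picture the node $i$ as the affine line $\{p:\br{v_i}{p}=t_i\}$ with the marked point $p_i$. Two nodes are adjacent when their lines cross. The \emph{standard framing}, to which Theorem \ref{thm:main} refers, is
\begin{equation}\label{eq:std}
\begin{aligned}
v_i&=(a_i,1),& e_i&=(-1,0)&&\quad(i\in I'),\\
v_m&=(-1,0),& e_m&=(0,-1)&&\quad(m\in I_\infty).
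\end{aligned}
\end{equation}
It has $c_{ij}=a_i-a_j$ and $c_{im}=1$ for $i,j\in I'$ and $m\in I_\infty$.

\subsection{The connection}

Let $V_i=\IC^{d_i}$, and let $\IM$ be the vector space of families of linear maps $Y_{ij}:V_j\to V_i$, one for each ordered pair $i\sim j$. For $i,j$ in the same part (possibly equal) put
\[
S_{ij}=\sum_{m\sim i}c_{im}Y_{im}Y_{mj}.
\]
Define the remaining blocks of $Y$, as functions on $\IM\times\IB$, by
\begin{equation}\label{eq:par}
Y_{ii}=0,\qquad Y_{ij}=\frac{S_{ij}}{t_j-t_i}\quad(i\parallel j).
\end{equation}

A connection on $\IM\times\IB\to\IB$ is a family of vector fields $D_k$ with $D_kt_l=\delta_{kl}$, and it is integrable if they commute. For $u\in\IC^2$ write
\[
E_u=\sum_k\br{u}{v_k}D_k.
\]
On $\IB$ this translates all the lines by $-u$. Our connection is defined by requiring that, for all $i\sim j$,
\begin{align}
D_kY_{ij}&=-Y_{ik}Y_{kj}&&(k\ne i,j),\tag{D}\label{D}\\
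E_uY_{ij}&=\br{u}{p_i-p_j}\,Y_{ij}&&(u\in\IC^2).\tag{T}\label{T}
\end{align}
Indeed $v_i,v_j$ is a basis of $\IC^2$ and, given \eqref{D}, the cases $u=v_i$ and $u=v_j$ of \eqref{T} read
\begin{align}
c_{ij}D_jY_{ij}-\sum_mc_{im}Y_{im}Y_{mj}&=\br{v_i}{p_i-p_j}\,Y_{ij},\label{eq:right}\\
c_{ji}D_iY_{ij}-\sum_mc_{jm}Y_{im}Y_{mj}&=\br{v_j}{p_i-p_j}\,Y_{ij}.\label{eq:left}
\end{align}
So each derivative $D_kY_{ij}$ is prescribed exactly once. Note that \eqref{eq:right} and \eqref{eq:left} also hold when $i\parallel j$, since both then say $-S_{ij}=(t_i-t_j)Y_{ij}$.

\begin{lem}\label{lem:key}
The equations \eqref{D} and \eqref{T} hold for all $i\ne j$.
\end{lem}

\begin{proof}
Let $i\parallel j$, so that $v_i=v_j$. The field $E_u$ kills $t_j-t_i$ and multiplies each term of $S_{ij}$ by $\br{u}{p_i-p_m}+\br{u}{p_m-p_j}=\br{u}{p_i-p_j}$. This gives \eqref{T}.

Now let $k\ne i,j$. Differentiate $S_{ij}$, using \eqref{D} in the terms with $m\ne k$:
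\[
D_kS_{ij}=\Bigl(c_{ik}D_kY_{ik}-\sum_mc_{im}Y_{im}Y_{mk}\Bigr)Y_{kj}
+Y_{ik}\Bigl(c_{jk}D_kY_{kj}-\sum_mc_{jm}Y_{km}Y_{mj}\Bigr).
\]
The first bracket is $\br{v_i}{p_i-p_k}Y_{ik}$ by \eqref{eq:right}, and the second is $\br{v_i}{p_k-p_j}Y_{kj}$ by \eqref{eq:left}. Hence $D_kS_{ij}=(t_i-t_j)Y_{ik}Y_{kj}$, which is \eqref{D}.
\end{proof}

\begin{thm}\label{thm:flat}
The vector fields $D_k$ commute.
\end{thm}

\begin{proof}
Their brackets kill the times, so it is enough to show that they kill $Y_{ij}$ for a given pair $i\sim j$. Since $c_{ij}\ne0$, both $D_i$ and $D_j$ are constant linear combinations of $E_{v_i}$, $E_{v_j}$ and the $D_k$ with $k\ne i,j$. This leaves three cases, in which we use Lemma \ref{lem:key}.

1) For distinct $k,l\notin\{i,j\}$, the expression
\[
D_lD_kY_{ij}=Y_{il}Y_{lk}Y_{kj}+Y_{ik}Y_{kl}Y_{lj}
\]
is symmetric in $k$ and $l$.

2) For $k\ne i,j$, both $E_uD_kY_{ij}$ and $D_kE_uY_{ij}$ equal $-\br{u}{p_i-p_j}Y_{ik}Y_{kj}$.

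3) Finally $[E_u,E_w]Y_{ij}=(f_i-f_j)Y_{ij}$, where
\[
f_m=E_u\br{w}{p_m}-E_w\br{u}{p_m}=\br{u}{v_m}\br{w}{e_m}-\br{w}{v_m}\br{u}{e_m}.
\]
This is a skew form in $(u,w)$ with value $1$ at $(v_m,e_m)$. So $f_m=\br{u}{w}$ for every $m$, and $f_i-f_j=0$.
\end{proof}

\section{Hamiltonians}

Give $\IM$ the symplectic form
\begin{equation}\label{eq:omega}
\omega=\frac12\sum_{i\sim j}c_{ji}\Tr(dY_{ij}\wedge dY_{ji}),
\end{equation}
and define the one-form $\varpi=\sum H_kdt_k$ on $\IM\times\IB$ by
\begin{equation}\label{eq:H}
H_k=\sum_i\br{v_i}{p_k-p_i}\Tr(Y_{ki}Y_{ik})-\sum_{i,j}c_{ij}\Tr(Y_{ki}Y_{ij}Y_{jk}).
\end{equation}

\begin{prop}\label{prop:ham}
The $H_k$ are Hamiltonians for the connection: on each fibre $\IM$ one has $dH_k=\omega(D_k-\partial/\partial t_k,\,\cdot\,)$.
\end{prop}

\begin{proof}
At fixed $t$ the Leibniz rule gives $dH_k=\sum_{i\ne j}\Tr(F_{ij}\,dY_{ji})$ where, for $i,j\ne k$,
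\begin{align*}
F_{ij}&=c_{ij}Y_{ik}Y_{kj},\\
F_{ik}&=\br{v_i}{p_k-p_i}Y_{ik}-\sum_mc_{im}Y_{im}Y_{mk},\\
F_{kj}&=\br{v_j}{p_k-p_j}Y_{kj}+\sum_mc_{jm}Y_{km}Y_{mj}.
\end{align*}
By \eqref{D}, \eqref{eq:right} and \eqref{eq:left} respectively, $F_{ij}=c_{ji}D_kY_{ij}$ for all $i\ne j$. In particular the terms with $i\parallel j$ vanish, and $dH_k=\sum_{i\sim j}c_{ji}\Tr\bigl((D_kY_{ij})\,dY_{ji}\bigr)$, as required.
\end{proof}

It will be useful to have $H_k$ in terms of the edge maps alone. The terms of \eqref{eq:H} in which $i$ or $j$ is a given node $l\parallel k$ add up to
\[
(t_k-t_l)\Tr(Y_{kl}Y_{lk})-\Tr(Y_{kl}S_{lk})+\Tr(S_{kl}Y_{lk}),
\]
and the first two cancel by \eqref{eq:par}. Therefore
\begin{equation}\label{eq:Hcycles}
H_k=\sum_{i\sim k}\br{v_i}{p_k-p_i}\Tr(Y_{ki}Y_{ik})
-\sum_{i,j\sim k}c_{ij}\Tr(Y_{ki}Y_{ij}Y_{jk})
+\sum_{l\parallel k}\frac{\Tr(S_{kl}S_{lk})}{t_k-t_l}.
\end{equation}

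\begin{rmk}
The $\tau$ functions of \cite{Boa} come at no extra cost. Since $F_{ij}=0$ for $i\parallel j$, the time dependence of the blocks \eqref{eq:par} can be ignored when differentiating \eqref{eq:H}. So $\partial H_k/\partial t_l=-\Tr(Y_{kl}Y_{lk})$ for $k\ne l$, which is symmetric. Theorem \ref{thm:flat} then shows that $\{H_k,H_l\}$ is constant on each fibre, and it vanishes at $Y=0$. Hence along any solution one has locally $\varpi=d\log\tau$, with $\partial_k\partial_l\log\tau=-\Tr(Y_{kl}Y_{lk})$. This is the usual $\tau$ function of the Darboux equations (cf.\ \cite{Dol}).
\end{rmk}

\section{Isomonodromy}

In this section we use the standard framing \eqref{eq:std}. Let $U=\bigoplus_{i\in I'}V_i$. Let $A,T\in\End(U)$ act on $V_i$ by the scalars $a_i,t_i$. Define $Y',B,R_m\in\End(U)$, for $m\in I_\infty$, by their blocks
\[
Y'_{ij}=Y_{ij},\qquad B_{ij}=c_{ij}Y_{ij},\qquad (R_m)_{ij}=-Y_{im}Y_{mj}\qquad(i,j\in I').
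\]
Each point of $\IM\times\IB$ thus gives a system $\cA=\cB\,dz$ of the form \eqref{eq:A}, of rank $\sum_{I'}d_i$. Its extension in the time directions is
\begin{equation}\label{eq:Omega}
\Omega=\cB\,dz+\sum_k\Omega_k\,dt_k:=\cA+z\,dT+[dT,Y']-\sum_{m\in I_\infty}\frac{R_m\,dt_m}{z-t_m}.
\end{equation}

\begin{thm}\label{thm:lax}
For all $k,l\in I$ one has
\begin{equation}\label{eq:zc}
D_k\cB-\partial_z\Omega_k=[\Omega_k,\cB],\qquad D_k\Omega_l-D_l\Omega_k=[\Omega_k,\Omega_l].
\end{equation}
In particular $d-\Omega$ is flat along each horizontal section of $\IM\times\IB\to\IB$.
\end{thm}

\begin{proof}
Add a node $*$ to the part at infinity, creating this part if there is none, with $V_*=\IC$ and time $t_*=z$. We keep the notation $I,I_\infty$ for the old nodes. Apply Section \ref{sn:eqns} to the enlarged graph, and consider the locus where $Y_{*j}=0$ for all $j\sim *$. By \eqref{eq:par}, $Y_{*j}$ vanishes there for every $j$. Each term in the formulae \eqref{D}, \eqref{eq:right}, \eqref{eq:left} for the derivatives of $Y_{*j}$ has a factor $Y_{*m}$, so the vector fields are tangent to this locus. We restrict them to it.

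All the products $Y_{i*}Y_{*j}$ now vanish. So for $i,j\in I$ the blocks $Y_{ij}$ are the old ones, they obey the old equations, and $D_*Y_{ij}=0$. Put $\psi_i=Y_{i*}$. The remaining coordinates on the locus form a vector $\psi=(\psi_i)_{i\in I'}\in U$. For $m\in I_\infty$ and $i\in I'$, \eqref{eq:par} gives
\[
Y_{im}\psi_m=\frac{(R_m\psi)_i}{z-t_m}.
\]
Also $c_{i*}=1$, $\br{v_i}{p_i-p_*}=t_i+a_iz$ and $\br{v_*}{p_i-p_*}=-z$. Thus \eqref{eq:right}, \eqref{eq:left} and \eqref{D} for the pair $(i,*)$ become
\begin{align*}
D_*\psi_i&=(a_iz+t_i)\psi_i+\sum_{j\in I'}B_{ij}\psi_j+\sum_{m\in I_\infty}Y_{im}\psi_m,\\
D_i\psi_i&=z\psi_i+\sum_{j\in I'}Y_{ij}\psi_j,\\
D_k\psi_i&=-Y_{ik}\psi_k\qquad(k\in I,\ k\ne i).
\end{align*}
These say precisely that $D_*\psi=\cB\psi$ and $D_k\psi=\Omega_k\psi$. By Theorem \ref{thm:flat} for the enlarged graph, $[D_k,D_*]\psi=0$ and $[D_k,D_l]\psi=0$. Since $\psi$ is arbitrary, this is \eqref{eq:zc}.
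\end{proof}

\section{Reductions and symmetries}\label{sn:red}

\subsection{Moduli spaces}\label{ssn:moduli}

We now include the legs. Extend the notation $V_i=\IC^{d_i}$ to $\wh I$, and let $\sim$ denote adjacency in the supernova graph. On an edge $\{i,j\}$ of a leg, with $j$ further from the core, put $c_{ij}=1=-c_{ji}$. Let $\wh\IM$ be the space of representations of the graph, that is, of families of maps $Y_{ij}:V_j\to V_i$ for $i\sim j$ in $\wh I$. The formula \eqref{eq:omega} makes it a symplectic vector space. The group $G=\prod_{\wh I}\GL(V_i)$ acts on it by change of basis, with moment map
\[
\mu_i=\sum_{j\sim i}c_{ji}Y_{ij}Y_{ji}\in\End(V_i).
\]
A subrepresentation is a family of subspaces of the $V_i$ preserved by the edge maps. A representation is irreducible if it has exactly two subrepresentations. Let $Z$ be the set of irreducible representations with $\mu_i=\la_i$ for all $i\in\wh I$. As in \cite[\S9.5]{Boa}, the moduli space is
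\[
\Mst=\Mst(\bla,\bd,\ba)=Z/G.
\]
The same definition can be made with any framing. Rescaling one map on each edge turns $\omega$ and $\mu$ into the usual form and moment map of a doubled quiver, so the following standard facts apply.

\smallskip
(a) $Z$ is smooth and open in $\mu^{-1}(\bla)$. It is a principal $G/\IC^*$-bundle over $\Mst$, which is a smooth open subvariety of the affine quotient $\mu^{-1}(\bla)/\!\!/G$. The restriction of $\omega$ to $Z$ descends to a symplectic form on $\Mst$. See \cite{Kin,CS}.

(b) The coordinate ring of the affine quotient is generated by the traces of the products of edge maps along closed paths. This is \cite[Theorem 1]{LBP}, together with the reductivity of $G$.
\smallskip

We also note that
\begin{equation}\label{eq:const}
\Tr S_{ll}\ \text{ is constant on }Z\qquad(l\in I),
\end{equation}
where $S_{ll}$ is still a sum over the core. Indeed, add up $\Tr\mu_i$ over the nodes $i$ of the leg at $l$, including $l$ itself. The two contributions of each edge of the leg cancel, and $-\Tr S_{ll}$ remains.

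Extend the $D_k$ to $\wh\IM\times\IB$ by letting them kill the maps on the legs. They still commute and have Hamiltonians $H_k$. As $H_k$ is $G$-invariant, $D_k$ is $G$-invariant and kills $\mu$. So the $D_k$ restrict to $Z\times\IB$ and descend to an integrable connection on $\Mst\times\IB\to\IB$, whose Hamiltonians are the functions induced by the $H_k$. The next statement completes the first part of Theorem \ref{thm:main}.

\begin{prop}\label{prop:control}
A local section of $\Mst\times\IB\to\IB$ is horizontal if and only if it lifts locally to a section of $Z\times\IB$ along which $d-\Omega$ is flat. Moreover, at any given time, the system $\cA$ determines the point of $\Mst$.
\end{prop}

\begin{proof}
By the Frobenius theorem a horizontal section has horizontal local lifts, and Theorem \ref{thm:lax} applies to them.

For the other assertions we claim that, on $Z$, each trace in (b) is a polynomial in the entries of $B$ and the $R_m$. Suppose a closed path of positive length does not lie in the core. Let $j$ be a node on it furthest from the core, and let $i$ be the next node towards the core. Up to cyclic order the path has a factor $Y_{ij}Y_{ji}$. The equation $\mu_i=\la_i$ expresses this factor through the identity and the products $Y_{im}Y_{mi}$ with $m$ nearer to the core than $j$. By induction on the sum of the distances to the core along the path, we may assume the path lies in the core. Its trace is then that of a product of factors $Y_{ij}=B_{ij}/c_{ij}$ and $Y_{im}Y_{mj}=-(R_m)_{ij}$, with $i,j\in I'$ and $m\in I_\infty$. This proves the claim, and hence the last assertion.

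Now suppose $d-\Omega$ is flat along a section $\sigma$ of $Z\times\IB$. Comparing with the first identity of \eqref{eq:zc}, we see that the vertical vector $\sigma_*(\partial/\partial t_k)-D_k$ kills $\cB$ for all $z$. So it kills $B$ and each $R_m$. By the claim, (a) and (b), it projects to zero in $\Mst$. Thus the image of $\sigma$ is horizontal.
\end{proof}

Adding functions of $t$ to the Hamiltonians does not change a connection. To obtain the symmetries it therefore suffices to find symplectic isomorphisms that preserve $\varpi$ up to one-forms on $\IB$.

\subsection{M\"obius transformations}

\begin{prop}\label{prop:sl2}
For $g\in\SL_2(\IC)$, the systems on $\Mst(\bla,\bd,\ba)\times\IB$ and $\Mst(\bla,\bd,g(\ba))\times\IB$ are isomorphic.
\end{prop}

\begin{proof}
If $(v_i,e_i)$ is a framing of $\ba$ then $(gv_i,ge_i)$ is a framing of $g(\ba)$. It gives the same $\omega$, $\mu$ and $\varpi$, because $g$ preserves $\br{\cdot}{\cdot}$. So we need only show that the system is independent of the framing up to isomorphism. Any two framings are related by the following two moves, in which the constants depend only on the part.

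1) Replace $e_i$ by $e_i+b_iv_i$. This does not affect $\omega$ or $\mu$. It adds $-b_kt_k\Tr S_{kk}$ to $H_k$, which on $Z\times\IB$ is a function of $t$ by \eqref{eq:const}.

2) Replace $(v_i,e_i)$ by $(\kappa_iv_i,e_i/\kappa_i)$ with $\kappa_i\ne0$, so that $c_{ij}$ becomes $\kappa_i\kappa_jc_{ij}$ on the core. Send $t_i$ to $\kappa_it_i$, send $Y_{ij}$ to $Y_{ij}/\kappa_j$ on the edges of the core, and leave the legs alone. This is $G$-equivariant and preserves $\omega$, $\mu$, the points $p_i$ and irreducibility. It divides each term of \eqref{eq:Hcycles} by $\kappa_k$, and so preserves $H_kdt_k$.
\end{proof}

\subsection{Reflections}\label{ssn:refl}

\begin{prop}\label{prop:refl}
If $n\in\wh I$ and $\la_n\ne0$, then the systems on $\Mst(\bla,\bd,\ba)\times\IB$ and $\Mst(r_n(\bla),s_n(\bd),\ba)\times\IB$ are isomorphic.
\end{prop}

\begin{proof}
Let $N=\bigoplus_{i\sim n}V_i$. Collect the maps on the edges at $n$ into
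\[
Q=(c_{in}Y_{in})_i:V_n\to N,\qquad P=(-Y_{nj})_j:N\to V_n,
\]
and let $Y^\circ$ denote all the other edge maps. The equation $\mu_n=\la_n$ says $PQ=-\la_n$. If $d_n>\dim N$ this is impossible and $s_n(\bd)$ has a negative entry, so both spaces are empty. Assume therefore that $d_n\le\dim N$.

A pair with $PQ=-\la_n$ amounts to an injection $Q$ and a complement $\ker P$ to its image. So $\GL(N)$ acts transitively on such pairs, and the map
\[
(Q,P)\mapsto R=QP,\qquad R_{ij}=c_{ni}Y_{in}Y_{nj},
\]
is a principal $\GL(V_n)$-bundle over an adjoint orbit $\cO\subset\End(N)$. This orbit consists of the semisimple elements with eigenvalue $-\la_n$ of multiplicity $d_n$ and eigenvalue $0$ of multiplicity $\dim N-d_n$. For $i\sim n$, the contribution of the edge $\{i,n\}$ to $\mu_i$ is $R_{ii}$. Consequently the shift
\begin{equation}\label{eq:shift}
(R,Y^\circ)\mapsto(R+\la_n,Y^\circ)
\end{equation}
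is an isomorphism from $\mu^{-1}(\bla)/\GL(V_n)$ to the corresponding variety for the data $r_n(\bla),s_n(\bd)$. It commutes with the other factors of $G$. It remains to check three things.

\emph{Irreducibility.} In a subrepresentation $(V'_i)$ put $N'=\bigoplus_{i\sim n}V'_i$. Then $V'_n=PQV'_n\subset PN'\subset V'_n$, so $V'_n=PN'$. Thus subrepresentations correspond bijectively to families $(V'_i)_{i\ne n}$ that are preserved by $Y^\circ$ and satisfy $RN'\subset N'$. These conditions are unchanged by \eqref{eq:shift}, which therefore induces an isomorphism of the two varieties $\Mst$.

\emph{The symplectic form.} The edges at $n$ contribute $\Tr(dQ\wedge dP)$ to $\omega$. By transitivity, every tangent vector to the set of pairs has the form $(xQ,-Px)$ with $x\in\End(N)$, and it projects to the tangent vector $[x,R]$ to $\cO$. The value of $\Tr(dQ\wedge dP)$ on two such vectors is $\Tr(R[x,y])$. Neither $[x,R]$ nor $\Tr(R[x,y])$ changes when a scalar is added to $R$.

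\emph{The Hamiltonians.} If $n\notin I$ they depend only on $Y^\circ$ and $t$. If $n\in I$, write \eqref{eq:Hcycles} in terms of $R$ and $Y^\circ$, and recall that only the diagonal blocks of $R$ are changed. Each quadratic trace $\Tr(Y_{ni}Y_{in})=\Tr(R_{ii})/c_{ni}$ changes by a constant. The cubic terms run over triangles, so they involve no diagonal block of $R$. Nor does $S_{kl}$, if $k\parallel l$ and $n\notin\{k,l\}$. This leaves, for $l\parallel n$, the trace
\[
\Tr(S_{nl}S_{ln})=\sum_{i,j}c_{lj}\Tr(R_{ij}Y_{jl}Y_{li}),
\]
where $i,j$ run over the neighbours of $n$ in the core. It changes by $\la_n\Tr S_{ll}$, which is constant by \eqref{eq:const}. So each $H_k$ changes by a function of $t$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\appendix
\section{Comparison of notation}\label{apx}

Use the standard framing. In \cite{Boa} a point of $\IM$ is recorded by either of two block matrices $\Xi,\Gamma$ on $\bigoplus_IV_i$, supported on the edges of the core. The dictionary is
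\[
\phi_{ij}=1/c_{ij},\qquad \Xi_{ij}=Y_{ij},\qquad\Gamma_{ij}=c_{ij}Y_{ij}\qquad(i\sim j).
\]
Then \eqref{eq:omega} is Boalch's form $\frac12\Tr(d\Xi\wedge d\Gamma)$. For $i,j$ in the same part, $(\Xi\Gamma)_{ij}=-S_{ij}$. So his moment map on the core is $\Lambda_i=-S_{ii}$, and his $\wh\mu$ is our $\mu$. Likewise his one-form $\wt{\delta(\Xi\Gamma)}$ has the blocks $(dt_i-dt_j)Y_{ij}$ for $i\parallel j$. Hence, in his notation,
\[
[dT,Y']=[dT,X]+\wt{\delta(XB)}+\wt{\delta(QP)},
\]
and \eqref{eq:Omega} is the full connection of \cite[\S6.1]{Boa}.

The Hamiltonian one-form of \cite[\S5.2]{Boa} is
\[
\tfrac12\Tr\bigl(\wt{\Xi\Gamma}\,\delta(\Xi\Gamma)\bigr)-\Tr(\Xi\Gamma\Xi\,d\wh T)-\Tr(\Xi\wh T\Xi\,d\wh T)
+\Tr(X^2TdT)+\Tr(PAQT_\infty dT_\infty).
\]
Its first two terms give the quartic and cubic terms of \eqref{eq:Hcycles}. In the coefficient of $\Tr(Y_{ki}Y_{ik})dt_k$, for $i\sim k$, the third term gives $-t_i=-\br{v_i}{p_i}$. The last two give $t_k$ if $i,k\in I'$, zero if $i\in I_\infty$, and $-a_it_k$ if $k\in I_\infty$. In each case this is $\br{v_i}{p_k}$. So this one-form is our $\varpi$.

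\end{document}
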